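\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}

\title{A Short Proof of the Periodic Point Theorem for Covering Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a union of $k$ compact intervals and let $f:\RR\to\RR$ be continuous with $f(K)\supseteq K$. Bogatyi and Shavgulidze conjectured, and Wang proved, that $K$ contains a periodic point of period at most $k$. We give a short self-contained proof. Closing up one backward orbit takes the place of Wang's discretization and combinatorial reductions, and one change of basis in a permutation matrix takes the place of his computation modulo $2$.
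\end{abstract}

\section{Introduction}

All maps from $\RR$ to $\RR$ in this note are continuous, and $f^l$ is the $l$-fold composition of $f$, with $l\ge1$. The intervals $I_1,\ldots,I_k$ are nonempty, closed and bounded. They may overlap or reduce to points. We write $K=I_1\cup\ldots\cup I_k$.

\begin{defn}
The tuple $(I_1,\ldots,I_k;f)$ is a covering system when $f(K)\supseteq K$.
\end{defn}

The notion is due to Bogatyi and Shavgulidze \cite{BS}. They showed that $K$ always contains a periodic point whose period is bounded in terms of $k$ alone, and they conjectured that the bound is $k$, which they verified for $k\le4$. Wang proposed a discrete approach in \cite{W1} and settled the conjecture in \cite{W2}. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[Wang]\label{main}
If $(I_1,\ldots,I_k;f)$ is a covering system, then $f^l(z)=z$ for some $z\in K$ and some $l\le k$.
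\end{thm}

The bound is attained when $f$ permutes $k$ disjoint intervals cyclically.

The proof in \cite{W2}, which is the only earlier one we know of, has three stages. (Our comparisons and numbering refer to the arXiv version.) First, the intervals are normalized and subdivided along the orbits of their end points, and $f$ is perturbed, with the covering property kept intact, until it induces a set-valued map on the pieces. Second, this set-valued map is reduced to a cyclic permutation. Third, the characteristic polynomial of the transition matrix of the permutation is found modulo $2$, through the powers of the matrix, a cyclic vector and the minimal polynomial. A nonzero principal minor then yields the periodic point.

We keep the use of a principal minor and shorten everything that leads to it. The point is that the covering property does not have to survive the perturbation. It is needed only once, to produce a backward orbit in $K$. Adding a single small bump to $f$ closes a piece of this orbit, and the cyclic permutation appears at once. Moreover, if the signs in the transition matrix are retained, its characteristic polynomial can be read off from that of a permutation matrix.

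Periodic points will come from the following standard fact.

\begin{prop}\label{fix}
If $J=[a,b]$ and $h(J)\supseteq J$, then $h$ fixes a point of $J$.
\end{prop}

\begin{proof}
Take $u,v\in J$ with $h(u)=a\le u$ and $h(v)=b\ge v$. Then $h(x)-x$ has a zero between $u$ and $v$.
\end{proof}

The main lemma concerns a single periodic orbit.

\begin{lem}\label{key}
Let $y_1<\ldots<y_n$ be the points of a periodic orbit of $g:\RR\to\RR$, put $J_i=[y_i,y_{i+1}]$, and let $1\le k\le n-1$. Then there are a set $S\subseteq\{1,\ldots,n-1\}$ with $k$ elements and a permutation $\tau$ of $S$ such that
$$g(J_i)\supseteq J_{\tau(i)}\qquad\text{for all } i\in S.$$
\end{lem}

\begin{rem}
(1) Lemma \ref{key} is in substance Wang's lemma on characteristic sequences \cite[Lemma 1.6]{W2}, in the form that his proof gives. The idea of extracting $\tau$ from a principal minor is his.\par
(2) The signed matrix $T$ of Section 3 is the oriented Markov matrix, as used by Bernhardt \cite{B}. Its characteristic polynomial was found by Du, first modulo $2$ \cite{D1} and then over $\RR$ \cite[Theorem 1]{D2}, by an argument with a cyclic vector. Our computation rests on the familiar relation between the actions of a map on edges and on vertices. Modulo $2$, the link with a representation of $S_n$ is noted in \cite[Remark 4.4]{W2}.\par
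(3) Closing an orbit by a uniformly small perturbation is a standard device. The limit argument in Section 2 is a sequential form of \cite[Lemma 2.1]{W2}.\par
(4) These references are given for credit only. No result from them is assumed below.
\end{rem}

Section 2 deduces Theorem \ref{main} from Lemma \ref{key}, and Section 3 proves the lemma.

\section{Closing an Orbit}

In this section we approximate $f$ by maps that have a whole periodic orbit in $K$, of uncontrolled period, and apply Lemma \ref{key} to them.

\begin{lem}\label{close}
Let $(I_1,\ldots,I_k;f)$ be a covering system and let $\varepsilon>0$. Then some map $g:\RR\to\RR$ with $\sup|g-f|<\varepsilon$ has a periodic orbit contained in $K$.
\end{lem}

\begin{proof}
Since $f(K)\supseteq K$, we can choose $x_0,x_1,\ldots\in K$ with $f(x_m)=x_{m-1}$ for all $m\ge1$. As $K$ is bounded, there are $p<q$ with $|x_q-x_p|<\varepsilon$. Take such a pair with $q-p$ minimal, so that the points $x_{p+1},\ldots,x_q$ are at mutual distances at least $\varepsilon$. Put
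$$g(x)=f(x)+(x_q-x_p)\max\Bigl\{0,\ 1-\frac{|x-x_{p+1}|}{\varepsilon}\Bigr\}.$$
Then $\sup|g-f|=|x_q-x_p|<\varepsilon$. Also $g(x_{p+1})=x_q$, while $g(x_m)=x_{m-1}$ for $p+1<m\le q$. Thus $x_{p+1},\ldots,x_q$ form a periodic orbit of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Lemma \ref{key}]
We first show that the conclusion holds for every map $g$ that has a periodic orbit $y_1<\ldots<y_n$ in $K$. This is clear if $n\le k$. If $n>k$, take $S$ and $\tau$ from Lemma \ref{key}.

One of the $k$ intervals $J_i$, $i\in S$, is contained in $K$. Otherwise each of them would have an interior point outside $K$. These $k$ points would cut the line into $k+1$ parts, each containing a point of the orbit and hence meeting $K$. This is impossible, because each of $I_1,\ldots,I_k$ lies in a single part.

Fix $i\in S$ with $J_i\subseteq K$, and let $l\le k$ be the length of the cycle of $\tau$ through $i$. Then $g^l(J_i)\supseteq J_{\tau^l(i)}=J_i$, so $g^l$ fixes a point of $J_i\subseteq K$ by Proposition \ref{fix}.

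Now Lemma \ref{close} gives maps $g_m$ that converge uniformly to $f$, each with a periodic orbit in $K$. By what we have just shown, there are $z_m\in K$ and $l_m\le k$ with $g_m^{l_m}(z_m)=z_m$. After passing to a subsequence, $l_m=l$ is constant and $z_m\to z\in K$. Whenever $w_m\to w$, we have
$$|g_m(w_m)-f(w)|\le\sup|g_m-f|+|f(w_m)-f(w)|\to0.$$
Applying this $l$ times gives $f^l(z)=\lim g_m^l(z_m)=\lim z_m=z$.
\end{proof}

\section{Proof of the Main Lemma}

It remains to prove Lemma \ref{key}. We write the permutation matrix of the orbit in a basis that corresponds to the intervals $J_i$.

\begin{proof}[Proof of Lemma \ref{key}]
Define the $n$-cycle $\sigma$ by $g(y_i)=y_{\sigma(i)}$. Let $e_1,\ldots,e_n$ be the standard basis of $\RR^n$, and let $P$ be the linear map with $Pe_i=e_{\sigma(i)}$. Since $\sigma$ is an $n$-cycle, $P$ has characteristic polynomial $\lambda^n-1$.

Put $d_i=e_{i+1}-e_i$ and pass to the basis $d_1,\ldots,d_{n-1},e_1$. If $a<b$ are the numbers $\sigma(i),\sigma(i+1)$ in increasing order, then
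\begin{equation}\label{col}
Pd_i=\pm(e_b-e_a)=\pm(d_a+\ldots+d_{b-1}).
\end{equation}
Also $Pe_1=e_1+d_1+\ldots+d_{\sigma(1)-1}$. So the matrix of $P$ in the new basis is
$$\begin{bmatrix}T&*\\0&1\end{bmatrix},$$
where $T$ has size $(n-1)\times(n-1)$, and therefore
\begin{equation}\label{poly}
\det(\lambda I-T)=\frac{\lambda^n-1}{\lambda-1}=\lambda^{n-1}+\ldots+\lambda+1.
\end{equation}
By \eqref{col}, an entry $T_{ji}$ is nonzero only if $a\le j<b$. In that case $J_j\subseteq[y_a,y_b]\subseteq g(J_i)$, by the intermediate value theorem.

The coefficient of $\lambda^{n-1-k}$ in $\det(\lambda I-T)$ is $(-1)^k$ times the sum of the $k\times k$ principal minors of $T$. By \eqref{poly} it is nonzero, so one of these minors is nonzero. Let $S$ be its index set. Some term in the expansion of this minor is nonzero, which means that there is a permutation $\tau$ of $S$ with $T_{\tau(i),i}\ne0$ for all $i\in S$. Hence $g(J_i)\supseteq J_{\tau(i)}$ for all $i\in S$.
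\end{proof}

The proof of Theorem \ref{main} is now complete. We close with an illustration of the lemma.

\begin{exmp}
For $\sigma=(136245)$, the running example of \cite{W2}, formula \eqref{col} gives
$$T=\begin{bmatrix}
0&0&0&-1&1\\
0&0&0&-1&0\\
1&0&0&-1&0\\
0&1&0&-1&0\\
0&1&-1&0&0
\end{bmatrix}.$$
For $k=1,2,3,4,5$ one can take $\tau=(4)$, $(24)$, $(135)$, $(135)(4)$ and $(135)(24)$ respectively, with $S$ the set of indices displayed.
\end{exmp}

\end{document}
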